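\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{First and last choices for dynamic pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic pricing studies whether a seller who revises anonymous item prices between arrivals can lead selfish buyers to an efficient allocation, whatever their order and however they break ties. Cohen-Addad, Eden, Feldman and Fiat conjectured that this is possible for all gross substitutes valuations. We read the requirement as a duality between the value of choosing first and the value of choosing last, and show that this duality can be passed from a coalition to its members. We obtain the conjecture, for any number of buyers and bundles of any size, when each item has at most two rivals that satisfy a compatibility condition. It suffices that both have assignment (OXS) or laminar concave valuations, or that one is multi-demand, the other being an arbitrary gross substitutes buyer. Unit-demand buyers and duplicates do not count as rivals. We also obtain the conjecture for every gross substitutes market with at most two efficient allocations. Finally, we apply the results to trading networks. The conjecture in full generality is not settled here.
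\end{abstract}
\maketitle

\section{Introduction}

Posted prices are among the simplest ways to allocate indivisible items. Buyers arrive one at a time, and each takes a favorite bundle from what is left. With gross substitutes valuations, Walrasian prices exist \citep{kc82}. However, they deliver efficiency only if someone coordinates the choices of indifferent buyers \citep{ceff16,hsu16}.

\citet{ceff16} allow the seller to revise prices after each purchase, without knowing who comes next. They show that this restores efficiency for unit-demand buyers, and they conjecture the same for all gross substitutes valuations. No larger domain is possible \citep{bef20}.

We restate this conjecture in the language of \citet{at24}. They study problems in which the actions of a coalition change what is feasible for the others, and they compare two games. In one the coalition chooses first, and in the other it chooses after its complement. The value of a coalition choosing first and that of its complement choosing last add up to at most the value of the grand coalition. The games are dual exactly when such sequential selfish choices are efficient. A market at posted prices is a problem of this type, except that the seller controls the payoffs. We can therefore ask for prices that \emph{produce} duality.

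The seller needs duality only for single buyers. We nevertheless impose it on a coalition and its complement, because this separates the problem into two smaller ones. The construction works when the efficient allocations disagree about each item only between two buyers, which we call its rivals. Our results are the following.

\begin{enumerate}
\item \textbf{Markets.} A gross substitutes market, with any number of buyers, has an optimal dynamic pricing in each of these cases.
\begin{enumerate}[(i)]
\item Every item has at most two rivals, and when it has two, either both valuations are \emph{paired} or one is \emph{cardinal}. Paired valuations include assignment (OXS) valuations, laminar concave valuations, and weighted ranks of strongly base orderable matroids. Cardinal valuations include multi-demand ones. Unit-demand buyers are not counted, and identical buyers are counted once.
\item There are at most two efficient allocations.
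\end{enumerate}
\item \textbf{Networks.} Suppose that each item lies between two agents with paired valuations.
\begin{enumerate}[(i)]
\item One price vector achieves duality at all coalitions of any given hierarchy.
\item Duality at all coalitions simultaneously can be impossible.
\end{enumerate}
\end{enumerate}

The intuition is as follows. Split the agents into two sides. We select one optimal allocation to be reached if the first side chooses first and another to be reached if it chooses last, and we make them as different as possible. Items that go to the first mover in both scenarios become very cheap. Items that go to the last mover become very expensive. The remaining items then have a unique optimal division, which prices can enforce. Each side is left with a smaller problem of the same kind, concerning only its internal items.

These results fall short of the full conjecture. Section \ref{sec:ext} identifies the two steps that do not extend.

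\subsection{Related literature}

Besides unit-demand markets, \citet{ceff16} solve gross substitutes markets with a unique optimum. For multi-demand buyers, \citet{bef20} treat three buyers and \citet{bbs21} treat demands of two. \citet{px22} treat four buyers, demands of at most three, and markets with at most two optimal allocations. Result 1.(ii) extends the last of these from multi-demand to all gross substitutes valuations. Result 1.(i) contains the unit-demand theorem. It is not comparable with the other multi-demand theorems, since it covers much richer preferences but restricts the rivalry.

Closest to our work, \citet{bkk21} study two buyers with matroid rank valuations, following a question of D\"utting and V\'egh. They find prices when one matroid is a simple partition matroid or both are strongly base orderable, and they give reductions for weighted and gross substitutes versions of the question. Our Theorem \ref{thm:two}(i) adapts their argument for strongly base orderable matroids, which rests on a recoloring idea of \citet{dm76}. The new elements are Theorem \ref{thm:two}(ii) and, mainly, the passage from two buyers to any number. We know of no earlier theorem for three or more OXS buyers that allows several efficient allocations, outside the multi-demand class.

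Section \ref{sec:prel} recalls the facts that we need, and Section \ref{sec:model} defines markets, networks and their games. Section \ref{sec:main} proves the main results, which Section \ref{sec:app} applies. Section \ref{sec:ext} examines their limits, and Section \ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prel}

Let $E$ be a finite set. We consider functions $u:2^E\to\mathbb{R}\cup\{-\infty\}$ that are finite somewhere. A function defined on the subsets of a smaller set is extended by $-\infty$. For $p\in\mathbb{R}^E$, write $p(A)=\sum_{e\in A}p_e$ and let $\mathcal{D}(u,p)$ be the set of maximizers of $u(A)-p(A)$.

We say that $u$ is \emph{gross substitutes} (GS) if, for all $A,B$ of finite value and all $e\in A\setminus B$,
\[
u(A)+u(B)\le\max\Big\{u(A-e)+u(B+e),\ \max_{f\in B\setminus A}\big[u(A-e+f)+u(B+e-f)\big]\Big\}.
\]
This is M$^\natural$-concavity, which for valuations is equivalent to the condition of Kelso and Crawford \citep{fy03}. We use three known facts. See \citet{m03} for (F1) and (F3), and \citet{ms18} for (F2).

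\begin{enumerate}
\item[(F1)] Let $u_1,\dots,u_n$ be GS, and suppose that some partition $(A_1,\dots,A_n)$ of $E$ has finite total value. Then there is $p\in\mathbb{R}^E$ such that every partition of maximum total value satisfies $A_i\in\mathcal{D}(u_i,p)$ for all $i$. Parts may be empty.
\item[(F2)] If $u$ is GS, $A$ and $B$ have finite value and $|A|>|B|$, then some $e\in A\setminus B$ satisfies $u(A-e)+u(B+e)\ge u(A)+u(B)$.
\item[(F3)] The following operations preserve GS whenever the result is finite somewhere:
\begin{enumerate}[(a)]
\item adding a constant or an additive function;
\item taking a \emph{minor} $Z\mapsto u(P\cup Z)$ on the subsets of a set disjoint from $P$;
\item \emph{maximizing out} a set $C$, which gives $Z\mapsto\max_{X\subseteq C}u(X\cup Z)$ on the subsets of $E\setminus C$;
\item taking the function that is $0$ on the maximizers of $u$ and $-\infty$ elsewhere;
\item taking the \emph{convolution} $A\mapsto\max_{Z\subseteq A}[u(Z)+w(A\setminus Z)]$ of two functions.
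\end{enumerate}
\end{enumerate}

The next statement is a form of the unique-optimum theorem of \citet{ceff16}.

\begin{proposition}\label{prop:strict}
If in (F1) the optimal partition $(A_i)$ is unique, then there is $p$ with $\mathcal{D}(u_i,p)=\{A_i\}$ for all $i$.
\end{proposition}

\begin{proof}
The functions $u_i(B)+\delta|B\sd A_i|$ are GS by (a). For small $\delta>0$, the partition $(A_i)$ is still optimal for them. Take $p$ from (F1) for these functions. Removing the added term leaves the payoff of $A_i$ unchanged and strictly lowers that of every other bundle of finite value.
\end{proof}

\section{The Model}\label{sec:model}

A \emph{market} has a finite set $M$ of items and finitely many buyers. Buyer $i$ has a monotone GS valuation $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. An allocation consists of disjoint bundles $A_i$, and items may remain unsold. It is \emph{optimal} if it maximizes $\sum_iv_i(A_i)$. It is \emph{efficient} if it is optimal and gives nobody a useless item, that is, $v_i(A_i-e)<v_i(A_i)$ for all $i$ and all $e\in A_i$.

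Before each arrival, the seller posts nonnegative prices on the remaining items. Any remaining buyer may then come, take any bundle that she demands, and leave. An \emph{optimal dynamic pricing} is a rule for posting prices under which the final allocation is always optimal.

\begin{example}\label{ex:four}
There are four items. Buyer 1 wants one of $\{a,b\}$ and one of $\{c,d\}$. Buyer 2 wants one of $\{b,c\}$ and one of $\{d,a\}$. Each satisfied want is worth 1. Efficiency requires that one buyer receive $\{a,c\}$ and the other $\{b,d\}$.

Walrasian prices must support both allocations, so all four are equal. Buyer 1 may then take $\{b,c\}$, and welfare falls from 4 to 3. Now charge $1/3$ for $a$ and $c$, and $2/3$ for $b$ and $d$. Whoever chooses first takes $\{a,c\}$, and whoever chooses last takes $\{b,d\}$.
\end{example}

\subsection{Rivals and splits}

A valuation is \emph{unit-demand} if a bundle is worth as much as its best item. The \emph{rivals} for an item are the distinct valuations, other than unit-demand ones, of the buyers who receive it in some efficient allocation.

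Let $A$ and $B$ have finite value under $u$. A \emph{split} is a partition $(D_1,D_2)$ of $A\sd B$. It is \emph{acceptable} for $(u,A,B)$ if
\[
u\big((A\cap B)\cup D_1\big)+u\big((A\cap B)\cup D_2\big)\ge u(A)+u(B).
\]
It is \emph{balanced} if $|D_1|$ and $|D_2|$ differ by at most one. It \emph{separates} a matching on $A\sd B$ if each matched pair has one item in each part.

A GS function is \textbf{even} if, for all such $A$ and $B$, every balanced split is acceptable. It is \textbf{paired} if, for all such $A$ and $B$, there is a matching on $A\sd B$ such that every split separating it is acceptable. An even function is paired, as we can take a matching of maximum size. Being paired is a valuated form of strong base orderability, related to the strong exchangeability of \citet{opl15}.

Let $g$ be concave on the nonnegative integers, possibly equal to $-\infty$ beyond some point, and let $a\in\mathbb{R}^M$. The function $u(Z)=g(|Z|)+a(Z)$ is GS, and concavity makes it even. A valuation is \textbf{cardinal} if $v(B)=\max_{Z\subseteq B}u(Z)$ for such a function $u$. Taking $g$ equal to $0$ up to $k$ and to $-\infty$ afterwards gives the \emph{multi-demand} valuations. At strictly positive prices no buyer pays for an item that she discards, so $\mathcal{D}(v,p)=\mathcal{D}(u,p)$.

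\begin{proposition}\label{prop:closure}
Operations (a)--(e) preserve the class of paired functions. Operations (a)--(d) preserve the class of even functions.
\end{proposition}

\begin{proof}
The claims for (a) and (b) are immediate. For (d), an acceptable split of two maximizers produces two maximizers.

For (c), let $X$ and $Y$ attain the maxima for $A$ and $B$. A balanced split of $A\sd B$ extends to a balanced split of $(A\cup X)\sd(B\cup Y)$, which settles the even case. In the paired case, take the matching for $A\cup X$ and $B\cup Y$, and keep its pairs with both items outside $C$. A split of $A\sd B$ separating these pairs extends to one separating the whole matching.

For (e), let the partitions $A=A^u\cup A^w$ and $B=B^u\cup B^w$ attain the convolution. Put $D^u=A^u\sd B^u$ and $D^w=A^w\sd B^w$. Then $A\sd B=D^u\sd D^w$, while $A\cap B$ is the disjoint union of $A^u\cap B^u$, $A^w\cap B^w$ and $D^u\cap D^w$.

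Form a graph on disjoint copies of $D^u$ and $D^w$. Its edges are the matchings for $u$ and $w$, together with a link between the two copies of each item of $D^u\cap D^w$. Matching edges and links alternate, so the components are paths and even cycles. An item of $A\sd B$ has no link, and so it ends a path. A path joining two such items begins and ends with matching edges, and so it has odd length. Match the ends of these paths.

Any split of $A\sd B$ separating this matching extends to a proper two-coloring of the graph. The coloring gives acceptable splits for $u$ and for $w$. For each color $j$, the resulting two bundles are disjoint and their union is $(A\cap B)\cup D_j$. The split is thus acceptable for the convolution.
\end{proof}

\subsection{Defining the games}

We first study rivalry in isolation. A \emph{network} consists of a set $N$ of agents and a set $E$ of items, each of which lies between exactly two agents. Several items may lie between the same agents. Agent $i$ has a GS function $u_i$ on the subsets of her items $E_i$. Every item must go to one of its two agents, and prices may have any sign.

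For $S\subseteq N$, let $E[S]$ be the items with both agents in $S$, and $\partial S$ those with exactly one. A \emph{plan} of $S$ consists of disjoint bundles $A_i\subseteq E_i$, for $i\in S$, that cover $E[S]$. A plan of $N$ is an allocation. We suppose that the maximum total value $W$ of an allocation is finite.

At prices $p$, the payoff of a plan is $\sum_{i\in S}[u_i(A_i)-p(A_i)]$. Following \citet{at24}, let $v^F_p(S)$ be the payoff of a best plan, which is the value of choosing first. The complement must then take the remaining items, and it divides them as well as it can. Let $v^L_p(N\setminus S)$ be its payoff, possibly $-\infty$, when $S$ selects the best plan that is least favorable to it. The two plans together form an allocation, and so
\begin{equation}\label{eq:dual}
v^F_p(S)+v^L_p(N\setminus S)\le W-p(E).
\end{equation}
We say that $p$ is \textbf{dual at} $S$ if (\ref{eq:dual}) is an equality. As in their duality criterion, this holds if and only if every best plan of $S$ is part of an optimal allocation. Notice that only the prices on $\partial S$ matter for this property.

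\section{Main results}\label{sec:main}

We begin with two agents.

\begin{theorem}\label{thm:two}
Consider a network with two agents. There are prices that are dual at both agents if
\begin{enumerate}[(i)]
\item both functions are paired, or
\item one function is even.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the functions $u$ and $w$. We first claim that if $A\sd B=A'\sd B'$, and the values $u(A),u(B),w(A'),w(B')$ are finite, then some split is acceptable for both $(u,A,B)$ and $(w,A',B')$. In case (i), the union of the two matchings is a bipartite graph, and a proper two-coloring gives the split. In case (ii), suppose that $w$ is even. Repeated use of (F2) gives a balanced split that is acceptable for $u$, and this split is also acceptable for $w$.

Call $X\subseteq E$ optimal if $u(X)+w(E\setminus X)=W$. Choose optimal sets $X$ and $Y$ with $|X\sd Y|$ maximum. The first agent is to receive $X$ if she chooses first and $Y$ if she chooses last. Put
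\[
F=X\setminus Y,\qquad L=Y\setminus X,\qquad I=X\cap Y,\qquad O=E\setminus(X\cup Y),
\]
and let $C=I\cup O$. On the subsets of $C$, define the minors $u'(Z)=u(F\cup Z)$ and $w'(Z)=w(F\cup Z)$. Each agent is thus treated as if she had chosen first.

We show that $(I,O)$ is the unique optimal partition of $C$ for $u'$ and $w'$. Otherwise, some $Z\ne I$ satisfies
\[
u(F\cup Z)+w\big(F\cup(C\setminus Z)\big)\ge u(X)+w(E\setminus Y).
\]
Add to both sides the values of the bundles that the agents receive when last, namely $u(Y)=u(L\cup I)$ and $w(E\setminus X)=w(L\cup O)$. We obtain
\begin{equation}\label{eq:four}
\big[u(F\cup Z)+u(L\cup I)\big]+\big[w(F\cup(C\setminus Z))+w(L\cup O)\big]\ge2W.
\end{equation}
In both brackets the two bundles have symmetric difference $D=F\cup L\cup(Z\sd I)$. Their intersections are $Z\cap I$ and $O\setminus Z$, and these three sets partition $E$.

Take a split $(D_1,D_2)$ that is acceptable for both brackets, and put $X_j=(Z\cap I)\cup D_j$. Then $E\setminus X_1=(O\setminus Z)\cup D_2$ and $E\setminus X_2=(O\setminus Z)\cup D_1$. By (\ref{eq:four}),
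\[
u(X_1)+w(E\setminus X_1)+u(X_2)+w(E\setminus X_2)\ge2W.
\]
Hence $X_1$ and $X_2$ are both optimal. But $X_1\sd X_2=D$ strictly contains $X\sd Y$, a contradiction.

By Proposition \ref{prop:strict}, there are prices on $C$ at which $u'$ demands only $I$ and $w'$ demands only $O$. Price the items of $F$ at $-K$ and those of $L$ at $K$. Each agent has a bundle of finite value that contains $F$ and avoids $L$, so for large $K$ she demands only bundles of this kind. The first agent therefore demands only $X$, and the second only $E\setminus Y$. Each is part of an optimal allocation.
\end{proof}

Next, we pass duality from a coalition to its members. Fix $S$ and prices $p$ on $\partial S$. The \emph{reduced network} on $S$ has items $E[S]$ and functions
\[
u_i^p(Z)=\max_{X\subseteq E_i\cap\partial S}\big[u_i(X\cup Z)-p(X)\big],\qquad Z\subseteq E_i\cap E[S].
\]
Restricting an optimal allocation shows that it has an allocation of finite value. By (F3) and Proposition \ref{prop:closure}, $u_i^p$ is GS, and it is paired or even whenever $u_i$ is.

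\begin{proposition}\label{prop:down}
Let $T\subseteq S$ and $p\in\mathbb{R}^E$. Suppose that $p$ is dual at $S$, and that its restriction to $E[S]$ is dual at $T$ in the reduced network on $S$. Then $p$ is dual at $T$ in the original network.
\end{proposition}

\begin{proof}
Each item of $\partial S$ is available to exactly one member of $S$. The members' choices among these items therefore do not constrain one another. Write $A_i=X_i\cup Z_i$, with $X_i\subseteq\partial S$ and $Z_i\subseteq E[S]$. For any $T'\subseteq S$, the plan $(A_i)_{i\in T'}$ is then best if and only if $(Z_i)_{i\in T'}$ is best in the reduced network and each $X_i$ attains the maximum defining $u_i^p(Z_i)$.

Take a best plan of $T$. By the second hypothesis, $(Z_i)_{i\in T}$ extends to an optimal allocation $(Z_i)_{i\in S}$ of the reduced network. This is a best plan of $S$ in that network, because all its allocations pay the same total price. Choose a maximizing $X_i$ for each $i\in S\setminus T$. We obtain a best plan of $S$ in the original network that extends the plan of $T$. By the first hypothesis, it is part of an optimal allocation.
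\end{proof}

A \emph{hierarchy} is a family of coalitions in which any two are nested or disjoint.

\begin{theorem}\label{thm:network}
Consider a network with any number of agents.
\begin{enumerate}[(i)]
\item If all functions are paired, then for every hierarchy there are prices that are dual at all its coalitions.
\item If every item lies between two paired agents or is adjacent to an even agent, then there are prices that are dual at every single agent.
\item The conclusion of (ii) also holds if there is only one optimal allocation, or if there are exactly two and they differ on every item.
\end{enumerate}
\end{theorem}

\begin{proof}
For a nonempty proper coalition $S$ and $X\subseteq\partial S$, let $U_S(X)$ be the largest total value of a plan of $S$ that takes exactly $X$ from $\partial S$. This is a minor of the convolution of the functions $u_i$, $i\in S$. It is therefore GS, and it is paired if all these functions are.

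The functions $U_S$ and $U_{N\setminus S}$ form a two-agent network on $\partial S$ with optimal value $W$. A best plan of $S$ takes some $X\in\mathcal{D}(U_S,p)$ and has value $U_S(X)$, and likewise for $N\setminus S$. Hence, whenever Theorem \ref{thm:two} applies to this pair, it gives prices on $\partial S$ that are dual at both $S$ and $N\setminus S$.

(i) We use induction on $|N|$. All prices are dual at $N$ and at $\emptyset$, so suppose that the hierarchy has another member. Let $S$ be a maximal such member. Every proper member is then contained in $S$ or in $N\setminus S$. Price $\partial S$ as above. Then price the disjoint sets $E[S]$ and $E[N\setminus S]$ by applying the induction hypothesis to the two reduced networks. Proposition \ref{prop:down} gives the result.

(ii) We again use induction, the case $|N|=1$ being trivial. If some agent $i$ is even, put $S=\{i\}$ and use Theorem \ref{thm:two}(ii). An agent with no items counts as even. Otherwise all agents are paired, and we use Theorem \ref{thm:two}(i) with any singleton $S$. The reduced network on $N\setminus S$ satisfies the hypothesis of (ii), and we conclude by Proposition \ref{prop:down}.

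(iii) With one optimal allocation, use Proposition \ref{prop:strict}. With two, say $A$ and $B$, fix an agent $i$ with $E_i\ne\emptyset$. The bundles $A_i$ and $B_i$ partition $E_i$. Price the items of $A_i$ at $-K$ and those of $B_i$ at $K$, with $K$ large. The only best plan of $i$ is $A_i$.

A best plan of $N\setminus\{i\}$ also takes exactly $A_i$ from $E_i$, and it has maximum value among such plans. Together with $B_i$, it forms an optimal allocation, which must be $B$. Thus the prices are dual at both sides, and the reduced network on $N\setminus\{i\}$ has a unique optimal allocation. Propositions \ref{prop:strict} and \ref{prop:down} complete the proof.
\end{proof}

\begin{example}
There are six items, and wants are worth 1 as in Example \ref{ex:four}. Buyer 1 wants one item from each of $\{a,b\}$ and $\{d,e\}$, buyer 2 from each of $\{b,c\}$ and $\{e,f\}$, and buyer 3 from each of $\{c,d\}$ and $\{f,a\}$. The efficient allocations are $(ad,be,cf)$ and $(be,cf,ad)$.

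Separating buyer 1 from the others makes $a,d$ cheap and $b,e$ expensive. Coalition $\{2,3\}$, choosing first, then follows the second allocation. Intermediate prices on its internal items $c,f$ make each member do so. At prices $1/4$, $1/2$ and $3/4$ for the three levels, buyers 1 and 3 demand $\{a,d\}$ and buyer 2 demands $\{c,f\}$.
\end{example}

We now return to markets, where prices must be nonnegative and a buyer may value items that she should not receive. As in \citet{bef20}, we withhold unnecessary items. Fix an inclusion-minimal set $M_0\subseteq M$ with which optimal welfare can be attained, and let $\mathcal{O}$ be the set of optimal allocations within $M_0$. By minimality, each of them assigns all of $M_0$ and is efficient. Let $M_i$ be the set of items that buyer $i$ receives in some member of $\mathcal{O}$. The next step extends the preliminary prices that \citet{bbs21} and \citet{px22} use for multi-demand buyers.

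\begin{proposition}\label{prop:rough}
There are strictly positive prices $p^*$ on $M_0$ whose demand sets $\mathcal{D}_i=\mathcal{D}(v_i,p^*)$ satisfy the following.
\begin{enumerate}[(i)]
\item A partition $(A_i)$ of $M_0$ belongs to $\mathcal{O}$ if and only if $A_i\in\mathcal{D}_i$ for all $i$.
\item Every bundle in $\mathcal{D}_i$ is contained in $M_i$.
\item If $i$ is unit-demand, every bundle in $\mathcal{D}_i$ is her bundle in some member of $\mathcal{O}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $i$ is not unit-demand, put $\tilde v_i(B)=v_i(B)+\delta|B\setminus M_i|$. If she is, put $\tilde v_i(B)=-\infty$ for $|B|\ge2$. For $|B|\le1$, put $\tilde v_i(B)=v_i(B)$ if she receives $B$ in a member of $\mathcal{O}$, and $\tilde v_i(B)=v_i(B)+\delta$ otherwise. Add a fictitious buyer with valuation $\delta|B|$. All these functions are GS.

Members of $\mathcal{O}$ keep their total value, since they give each unit-demand buyer at most one item. Every other partition of $M_0$, including any that serves the fictitious buyer, has strictly smaller original welfare. So for small $\delta>0$, the optimal partitions are exactly the members of $\mathcal{O}$. Take $p^*$ from (F1). The fictitious buyer demands the empty set, and so every price is at least $\delta$.

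At positive prices, a unit-demand buyer demands at most one item. Thus $\tilde v_i\ge v_i$ on every bundle that $i$ might demand, with equality on her bundles in $\mathcal{O}$. It follows that these bundles belong to $\mathcal{D}_i$, and that $\tilde v_i=v_i$ throughout $\mathcal{D}_i$. This proves (ii), (iii) and one direction of (i). Conversely, a partition into demanded bundles maximizes the sum of payoffs. As all partitions pay $p^*(M_0)$, it maximizes welfare.
\end{proof}

\begin{theorem}\label{thm:market}
A market has an optimal dynamic pricing if either of the following holds.
\begin{enumerate}[(i)]
\item Every item has at most two rivals, and when it has two, either both are paired or one is cardinal.
\item There are at most two efficient allocations.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to find prices at which every bundle demanded by any buyer is her bundle in an efficient allocation. Indeed, suppose that she leaves with such a bundle. Every efficient allocation of the remaining market combines with it into an efficient allocation of the original market. The remaining market therefore satisfies the same hypothesis, and we can repeat.

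Price the items outside $M_0$ so high that nobody demands them. Take $p^*$ from Proposition \ref{prop:rough} and fix $A^*\in\mathcal{O}$. In case (i), let $N$ contain one buyer for each distinct valuation that is not unit-demand. In case (ii), let $N$ contain all buyers.

Each item of $M^*=\bigcup_{i\in N}A^*_i$ belongs to $M_i$ for one or two members of $N$. Let $E$ consist of those with two, and let $P_i$ consist of those for which $i$ is the only one. Then $P_i\subseteq A_i^*$. Define a network with $E_i=E\cap M_i$ and
\[
u_i(Z)=\begin{cases}0&\text{if }P_i\cup Z\in\mathcal{D}_i,\\-\infty&\text{otherwise.}\end{cases}
\]
The allocation $A^*$ shows that its optimal value is $0$. The function $u_i$ is obtained from $v_i$ by (a), (b) and (d). It is therefore GS, and it is paired if $v_i$ is. It is even if $v_i$ is cardinal, because $p^*$ is strictly positive.

In case (i), Theorem \ref{thm:network}(ii) applies. In case (ii), the optimal allocations of the network correspond to the members of $\mathcal{O}$. If there are two, they differ on every item of $E$, and so Theorem \ref{thm:network}(iii) applies. In both cases we obtain $q\in\mathbb{R}^E$ that is dual at every agent. Extend $q$ by $-K$ on the sets $P_i$ and by $K$ on $M_0\setminus M^*$, with $K$ large. Then post
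\[
p=p^*+\varepsilon q.
\]
For small $\varepsilon>0$, these prices are positive, and each buyer $i$ demands exactly the minimizers of $q$ over $\mathcal{D}_i$.

Let $i\in N$ demand $B$. The bundle $A_i^*\in\mathcal{D}_i$ contains $P_i$ and lies in $M^*$, and all bundles in $\mathcal{D}_i$ lie in $M_i$. Since $K$ is large, $B=P_i\cup Z$, where $Z$ is a best plan of $i$ in the network. By duality, $B$ is part of a partition of $M^*$ that gives each $j\in N$ a bundle in $\mathcal{D}_j$. Give every other buyer her bundle in $A^*$. By Proposition \ref{prop:rough}(i), the result belongs to $\mathcal{O}$.

Finally, consider a buyer outside $N$. If she is unit-demand, Proposition \ref{prop:rough}(iii) applies. Otherwise she has the same valuation as some $i\in N$, and we interchange the two buyers in the allocation just constructed.
\end{proof}

\section{Applications}\label{sec:app}

We now verify our conditions in several standard models. The valuations below are known to be GS \citep{m03,lln06}, so only the matchings need to be supplied.

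\subsection{Assignment valuations}

A buyer has several positions, each of which can use one item. She values a bundle by the best assignment of its items to the positions. Such an \emph{assignment}, or \emph{OXS}, valuation is a convolution. It has one function for each position, finite only on sets of size at most one, and the zero function for discarded items. All these functions are even, so the valuation is paired by Proposition \ref{prop:closure}.

\begin{corollary}
Each of the following markets has an optimal dynamic pricing, even after adding any number of arbitrary unit-demand buyers.
\begin{enumerate}[(i)]
\item The buyers have assignment valuations, and each item has positive value for at most two of them.
\item Each buyer has one of two given assignment valuations.
\item One buyer has an arbitrary GS valuation on all the items, and the others are multi-demand buyers who value pairwise disjoint sets of items.
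\end{enumerate}
\end{corollary}

Case (iii) describes, for instance, a national firm that competes for licenses with one local firm in each region.

\subsection{Laminar and matroid valuations}

Let $v(A)=\sum_{H\in\mathcal{H}}g_H(|A\cap H|)$, where any two members of $\mathcal{H}$ are nested or disjoint and each $g_H$ is concave. Given $A$ and $B$, go through $\mathcal{H}$ from smaller sets to larger ones. In each $H$, match the still unmatched items of $(A\sd B)\cap H$ until at most one remains. A split separating this matching is balanced within every $H$, and so it is acceptable by concavity. Thus \emph{laminar concave} valuations are paired.

A matroid is \emph{strongly base orderable} if, for any bases $B_1$ and $B_2$, the items of $B_1\setminus B_2$ can be paired with those of $B_2\setminus B_1$ so that $B_1\cap B_2$, together with any choice of one item from each pair, is a base. Let $u$ be additive on the independent sets of such a matroid and $-\infty$ elsewhere. Given independent sets $A$ and $B$, extend them to bases and keep the pairs contained in $A\sd B$. A split separating these pairs produces two subsets of bases, so $u$ is paired. The \emph{weighted rank} valuation is the convolution of $u$ with the zero function, and so it is paired too.

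Theorem \ref{thm:market}(i) allows these valuations and assignment valuations to be mixed freely in one market.

\subsection{Trading networks}

In a trading network \citep{hknow13}, each possible trade has one seller, one buyer and its own price. Regard the trade as an item that goes to its buyer if it is executed and to its seller otherwise. Full substitutability then becomes the GS condition \citep{hknow19}. We obtain a network in our sense, so the restriction to two rivals holds automatically.

Suppose that agents arrive one at a time and decide all their undecided trades. If an agent's decision is part of an optimal allocation, the others are left with a network whose functions are minors of the original ones. We can thus apply Theorem \ref{thm:network}(ii) repeatedly.

\begin{corollary}
In a fully substitutable trading network, suppose that each trade joins two paired agents or involves an even agent. Then real trade prices, revised between arrivals, maximize total value for every order of arrival and all tie-breaking.
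\end{corollary}

\section{Extensions}\label{sec:ext}

Duality of the two games in the sense of \citet{at24} requires equality in (\ref{eq:dual}) for all coalitions. Prices cannot always achieve this, so the hierarchy in Theorem \ref{thm:network}(i) cannot be replaced by an arbitrary family.

\begin{example}
Five agents sit on a circle, with one item between each pair of neighbors. Each agent has value $0$ for exactly one of her two items, and $-\infty$ for none or both. These functions are even. In an optimal allocation, either all agents take the item on their left or all take the item on their right.

Suppose that $p$ is dual at every pair of agents who are not neighbors. Such agents choose independently, so both must strictly prefer the same direction. The graph of these pairs is connected, and hence all five agents strictly prefer the same direction. Prices then strictly decrease all the way around the circle, which is impossible.
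\end{example}

Two obstacles separate Theorem \ref{thm:market} from the full conjecture. The first is the common split in Theorem \ref{thm:two}. The classical example takes the six edges of the complete graph on four vertices. One agent accepts only spanning trees. The other accepts only sets with one edge from each pair of disjoint edges, that is, stars and triangles. Each can split the edges into two sets that she accepts. There is no common split, because the complement of a star is a triangle. This defeats the argument but not the conclusion, as the example is covered by the partition matroid theorem of \citet{bkk21}.

Apart from Theorem \ref{thm:two}, our proofs need only the GS condition. We thus have the following reduction.

\begin{corollary}
Suppose that the conclusion of Theorem \ref{thm:two} holds for every pair of GS functions. Then Theorem \ref{thm:network}(i) holds for all networks, and every market with at most two rivals per item has an optimal dynamic pricing.
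\end{corollary}

The second obstacle is an item with three rivals. At some stage, it lies on the boundary of a coalition containing two of them. Its single price must then guide the coalition against its complement and also settle the competition inside the coalition. The proof of Proposition \ref{prop:down} relies on these two tasks being performed by different prices.

\section{Concluding remarks}\label{sec:conc}

Walrasian prices support one allocation for all orders of arrival, and with several optima they leave ties that buyers can break badly. We have instead let the outcome depend on who chooses first. Taking the first and last outcomes as far apart as possible removes the harmful ties between a coalition and its complement, and Proposition \ref{prop:down} carries the resulting duality down to individual buyers.

This proves the conjecture of \citet{ceff16} for markets with two compatible rivals per item and for markets with at most two efficient allocations, with no bound on the number of buyers or the size of their bundles. The simplest cases that our methods leave undecided are two arbitrary gross substitutes buyers, and three buyers with assignment valuations who all compete for the same items.

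\begin{thebibliography}{99}

\bibitem[Atay and Trudeau(2024)]{at24}
Atay, A. and C. Trudeau (2024). Optimistic and pessimistic approaches for cooperative games. arXiv preprint.

\bibitem[B\'erczi et al.(2021a)]{bbs21}
B\'erczi, K., E. R. B\'erczi-Kov\'acs, and E. Sz\"ogi (2021a). A dual approach for dynamic pricing in multi-demand markets. arXiv:2107.05131.

\bibitem[B\'erczi et al.(2021b)]{bkk21}
B\'erczi, K., N. Kakimura, and Y. Kobayashi (2021b). Market pricing for matroid rank valuations. \emph{SIAM Journal on Discrete Mathematics}, 35, 2662--2678.

\bibitem[Berger et al.(2020)]{bef20}
Berger, B., A. Eden, and M. Feldman (2020). On the power and limits of dynamic pricing in combinatorial markets. \emph{Proceedings of WINE 2020}. arXiv:2002.06863.

\bibitem[Cohen-Addad et al.(2016)]{ceff16}
Cohen-Addad, V., A. Eden, M. Feldman, and A. Fiat (2016). The invisible hand of dynamic market pricing. \emph{Proceedings of EC 2016}. arXiv:1511.05646.

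\bibitem[Davies and McDiarmid(1976)]{dm76}
Davies, J. and C. McDiarmid (1976). Disjoint common transversals and exchange structures. \emph{Journal of the London Mathematical Society}, 14, 55--62.

\bibitem[Fujishige and Yang(2003)]{fy03}
Fujishige, S. and Z. Yang (2003). A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28, 463--469.

\bibitem[Hatfield et al.(2013)]{hknow13}
Hatfield, J. W., S. D. Kominers, A. Nichifor, M. Ostrovsky, and A. Westkamp (2013). Stability and competitive equilibrium in trading networks. \emph{Journal of Political Economy}, 121, 966--1005.

\bibitem[Hatfield et al.(2019)]{hknow19}
Hatfield, J. W., S. D. Kominers, A. Nichifor, M. Ostrovsky, and A. Westkamp (2019). Full substitutability. \emph{Theoretical Economics}, 14, 1535--1590.

\bibitem[Hsu et al.(2016)]{hsu16}
Hsu, J., J. Morgenstern, R. Rogers, A. Roth, and R. Vohra (2016). Do prices coordinate markets? \emph{Proceedings of STOC 2016}.

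\bibitem[Kelso and Crawford(1982)]{kc82}
Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50, 1483--1504.

\bibitem[Lehmann et al.(2006)]{lln06}
Lehmann, B., D. Lehmann, and N. Nisan (2006). Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55, 270--296.

\bibitem[Murota(2003)]{m03}
Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

\bibitem[Murota and Shioura(2018)]{ms18}
Murota, K. and A. Shioura (2018). Simpler exchange axioms for M-concave functions on generalized polymatroids. \emph{Japan Journal of Industrial and Applied Mathematics}, 35, 235--259.

\bibitem[Ostrovsky and Paes Leme(2015)]{opl15}
Ostrovsky, M. and R. Paes Leme (2015). Gross substitutes and endowed assignment valuations. \emph{Theoretical Economics}, 10, 853--865.

\bibitem[Pashkovich and Xie(2022)]{px22}
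Pashkovich, K. and X. Xie (2022). A two-step approach to optimal dynamic pricing in multi-demand combinatorial markets. arXiv:2201.12869.

\end{thebibliography}
\end{document}
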